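\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eqL}{\stackrel{\mathcal L}{=}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

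\begin{document}

\title{Exponents and symmetries of operator self-similar\\ Gaussian fields in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random field is operator self-similar when rescaling its argument has the same effect, in law, as applying a group $c^H$ of linear maps to its values. In finite dimension, the possible exponents $H$ form a coset of the tangent space of the symmetry group, they share their real spectrum, and one of them commutes with every symmetry. Shen, Stoev and Hsing (2022) left open the extension of this theory to Gaussian fields with values in a Hilbert space. In this paper, we solve their problem. The first statement remains true. The other two are false, already for operator fractional Brownian motion. Nevertheless, a commuting exponent always exists once the same field is realized in a finer Hilbert space, to which all its symmetries and exponents lift. The proof replaces Haar averaging with Bernstein's inequality and the Kadison--Sakai derivation theorem. We also show that this conclusion fails for unbounded exponents.
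\end{abstract}

\section{Introduction}

Let $V$ be a real separable Hilbert space, and let $\cT$ be an index set on which the positive reals act by $(c,t)\mapsto c\cdot t$. The main examples are $\cT=\R^m$ with $c\cdot t=ct$ or $c\cdot t=c^Et$, and the space of finitely supported signed measures that indexes an intrinsic random function of order $k$. We say that a $V$-valued random field $X=\{X(t)\}_{t\in\cT}$ is \emph{full} if $v=0$ is the only vector for which $\langle v,X(t)\rangle=0$ a.s.\ for every $t$. The field is \emph{operator self-similar} (o.s.s.) if
\begin{equation}\label{e:oss}
\{X(c\cdot t)\}_{t\in\cT}\eqL\{c^HX(t)\}_{t\in\cT},\qquad c>0,
\end{equation}
for some bounded linear operator $H$ on $V$. Here $c^H=\exp(H\log c)$, and $\eqL$ means that the finite-dimensional distributions agree. Any such $H$ is an \emph{exponent} of $X$. A mean zero Gaussian o.s.s.\ field on $\R^m$ with stationary increments is an \emph{operator fractional Brownian field} (OFBF), or an \emph{operator fractional Brownian motion} (OFBM) if $m=1$.

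For $\dim V<\infty$, o.s.s.\ processes go back to Laha and Rohatgi (1981) and Hudson and Mason (1982), and o.s.s.\ fields were studied by Li and Xiao (2011). The structure of OFBM is described in Didier and Pipiras (2011, 2012). In infinite dimension, Matache and Matache (2006) studied the scaling operators of Banach space-valued processes. Hilbert space-valued o.s.s.\ processes arise as limits of long-range dependent functional time series (Ra\v{c}kauskas and Suquet (2011), Characiejus and Ra\v{c}kauskas (2014)) and as tangent fields (Shen et al.\ (2022)).

The law of $X$ need not determine $H$. Write $\cE(X)$ for the set of all exponents, and let
\begin{equation}\label{e:G}
G=G(X)=\big\{A\ \text{bounded and invertible on }V:\ \{AX(t)\}\eqL\{X(t)\}\big\}
\end{equation}
be the \emph{symmetry group}, with tangent space $T(G)$. In finite dimension, the following statements hold.
\begin{itemize}
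\item[(a)] $\cE(X)=H+T(G)$.
\item[(b)] There is a \emph{commuting exponent}, namely, some $H_0\in\cE(X)$ such that $H_0A=AH_0$ for all $A\in G$.
\item[(c)] All exponents have the same real spectrum (real parts of the eigenvalues) and the same nilpotent part.
\end{itemize}
See Hudson and Mason (1982) and Maejima (1998) for processes, and Didier et al.\ (2017), Theorem 2.4, for fields. Statements (b) and (c) are what give a meaning to the Hurst parameters of a multivariate model. They rest on the compactness of $G$: one averages an exponent over the Haar measure, as Hudson et al.\ (1986) did for operator stable laws.

Shen et al.\ (2022) developed the spectral theory of Gaussian o.s.s.\ fields with values in a Hilbert space. In Remark 5.7 of the arXiv version, they recall (a) and (b), and single out the non-uniqueness of the exponent in infinite dimension as a challenging problem, whose treatment they leave open. The difficulty is real. The group $G$ can be dense in the orthogonal group of an arbitrary von Neumann algebra (Proposition \ref{p:size}), so in general there is no Haar measure to average with.

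This paper determines what becomes of (a)--(c) for Gaussian fields in Hilbert space. Statement (a) is always true (Proposition \ref{p:coset}). Statement (b) and the uniqueness of the real spectrum hold if $G$ is bounded in norm (Proposition \ref{p:bounded}). In general, both (b) and (c) are false, even for OFBM (Theorem \ref{t:false}). Our main result, Theorem \ref{t:main}, shows that the failure of (b) is always caused by the choice of the state space. Every full Gaussian o.s.s.\ field can be realized in a finer Hilbert space, with no loss of symmetries or exponents, where it has a commuting exponent. The key step is that a bounded exponent acts by an \emph{inner} flow on the von Neumann algebra generated by the symmetries (Proposition \ref{p:inner}). For unbounded exponents, no change of state space helps (Example \ref{ex:unbounded}). To our knowledge, no commuting exponent theorem was available in infinite dimension beyond the reach of Haar averaging.

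Two consequences concern the original state space. First, a symmetry that commutes with all other symmetries commutes with every exponent. Second, the exponents of an OFBF can be read off its spectral parameters.

\section{Preliminaries}

This section fixes the notation and collects the outside results that we use.

Hilbert spaces are real and separable, and a subscript $\C$ denotes complexification. We write $\cB(V)$ for the bounded operators on $V$, $A^*$ for the adjoint, and $\sigma(A)$ for the spectrum on $V_\C$. The \emph{real spectrum} of $A$ is $\Re\,\sigma(A)$, and $\ad_H(A)=HA-AH$. The tangent space $T(G)$ is the set of norm limits of $(A_n-I)/d_n$, where $A_n\in G$ and $0\neq d_n\to0$.

Unless otherwise stated, $X$ is a full, mean zero, Gaussian o.s.s.\ field with exponent $H$. Fullness is no restriction, since the smallest closed subspace that carries $X$ is invariant under $H$. We call the variables $\langle v,X(t)\rangle$ the \emph{coordinates} of $X$, and denote by $\cH$ their closed linear span in $L^2(\Omega)$. We assume that $\cH$ is separable. This is so for mean square continuous fields on $\R^m$ and for continuous intrinsic random functions.

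Define the covariance operators by $\langle v,\Gamma(t,u)w\rangle=\E\langle v,X(t)\rangle\langle w,X(u)\rangle$. An invertible $A$ lies in $G$ if and only if $A\Gamma(t,u)A^*=\Gamma(t,u)$ for all $t,u$, and \eqref{e:oss} amounts to
\begin{equation}\label{e:cov}
e^{sH}\Gamma(t,u)e^{sH^*}=\Gamma(e^s\cdot t,e^s\cdot u),\qquad s\in\R,\quad t,u\in\cT.
\end{equation}

The square integrable $V$-valued vectors $Y$ with all coordinates in $\cH$ form the Hilbert tensor product $\cH\otimes V$, with norm $\|Y\|_2=(\E\|Y\|^2)^{1/2}$. Two kinds of operators act on this space. An operator $A\in\cB(V)$ acts on the values of $Y$. An operator $a\in\cB(\cH)$ acts on its coordinates, by $\langle v,aY\rangle=a\langle v,Y\rangle$. \emph{These two actions commute}, a fact we use constantly. Moreover, $\|aY\|_2\le\|a\|\|Y\|_2$, and $a_jY\to aY$ whenever a bounded net $a_j$ converges strongly to $a$.

For a field $Y=\{Y(t)\}$ in $\cH\otimes V$, let $V_Y$ be the closed span of the vectors $\E[\xi Y(t)]$, $\xi\in\cH$, $t\in\cT$. It is the smallest closed subspace that carries $Y$, and $Y$ is full as a $V_Y$-valued field. For a bounded operator $B$,
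\begin{equation}\label{e:span}
BY(t)=0\ \ \forall t\ \Rightarrow\ BV_Y=\{0\},\qquad\quad
BY(t)\in\cH\otimes V_Y\ \ \forall t\ \Rightarrow\ BV_Y\subseteq V_Y.
\end{equation}

\begin{lemma}\label{l:transfer}
Let $Y$ and $Z$ be fields in $\cH\otimes V$, and suppose that the coordinates of each span a dense subspace of $\cH$. Then, $\{Y(t)\}\eqL\{Z(t)\}$ if and only if $Z(t)=aY(t)$, $t\in\cT$, for an orthogonal operator $a$ on $\cH$, which is then unique.
\end{lemma}
\begin{proof}
Both fields are mean zero Gaussian. Their covariances agree exactly when $\langle v,Y(t)\rangle\mapsto\langle v,Z(t)\rangle$ extends to a linear isometry, and this isometry has dense domain and range.
\end{proof}

Let $\cA(X)$ be the real linear span of $G(X)$. By Lemma \ref{l:transfer}, each $A\in\cA(X)$ determines a unique $\pi(A)\in\cB(\cH)$ such that
\begin{equation}\label{e:pi}
AX(t)=\pi(A)X(t),\qquad t\in\cT.
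\end{equation}
The map $\pi$ is linear, it is injective by \eqref{e:span}, it satisfies $\pi(AB)=\pi(B)\pi(A)$, and $\pi(A)$ is orthogonal for $A\in G$. We denote by $\cN(X)$ the von Neumann algebra on $\cH_\C$ generated by $\pi(G)$.

Likewise, there are unique orthogonal operators $W_s$ on $\cH$ such that
\begin{equation}\label{e:W}
e^{sH}X(t)=W_sX(e^s\cdot t),\qquad s\in\R,\quad t\in\cT,
\end{equation}
and uniqueness gives $W_{r+s}=W_rW_s$. Put
$$
A_s=e^{sH}Ae^{-sH},\qquad \alpha_s(a)=W_s^{-1}aW_s .
$$
Applying \eqref{e:W}, \eqref{e:pi} and \eqref{e:W} in turn, we obtain
\begin{equation}\label{e:flow}
A_sX(t)=\alpha_s(\pi(A))X(t),\qquad A\in\cA(X).
\end{equation}
In particular, $A_s\in G$ if $A\in G$, and $\{\alpha_s\}$ is a group of automorphisms of $\cN(X)$.

We will use three classical theorems.
\begin{itemize}
\item \emph{Bernstein's inequality} (Boas (1954), Theorem 11.1.2). If $f$ is entire of exponential type at most $\tau$ and $|f|\le M$ on $\R$, then $|f'|\le\tau M$ on $\R$.
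\item \emph{The density theorem} (Kaplansky (1951)). The unit ball of a unital $*$-algebra of operators on a complex Hilbert space is strongly dense in the unit ball of the von Neumann algebra that it generates.
\item \emph{The derivation theorem} (Kadison (1966), Sakai (1966)). If $\delta$ is a bounded derivation of a von Neumann algebra $\cN$, then there is $D\in\cN$ such that $\delta(a)=Da-aD$ for all $a\in\cN$.
\end{itemize}

Most of our examples have $\cT=\R^m$, $c\cdot t=ct$, and a covariance in \emph{polar form},
\begin{equation}\label{e:polar}
\Gamma(t,u)=\int_0^\infty\!\!\int_{S^{m-1}}(e^{i\langle t,r\theta\rangle}-1)(e^{-i\langle u,r\theta\rangle}-1)\,r^{-H}\Delta(d\theta)r^{-H^*}\,\frac{dr}{r}.
\end{equation}
Here $\Delta$ is a measure with values in the nonnegative trace class operators on $V_\C$, such that $\Delta(-\Theta)=\overline{\Delta(\Theta)}$ and $\int_0^\infty(1\wedge r^2)\tr(r^{-H}\Delta(S^{m-1})r^{-H^*})\,dr/r<\infty$. Any such pair $(H,\Delta)$ defines an OFBF with exponent $H$. See Didier et al.\ (2018) for this representation in finite dimension, and Shen et al.\ (2022) in Hilbert space.

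Let $F(dx)$ be the spectral measure in \eqref{e:polar}, with $x=r\theta$. The function $t\mapsto\Gamma(t+u,u)-\Gamma(t,u)$ is the Fourier transform of $|e^{i\langle u,x\rangle}-1|^2F(dx)$. Hence, for finitely many bounded operators $B_j,C_j$,
\begin{equation}\label{e:unique}
\sum_jB_j\Gamma(t,u)C_j=0\ \ \forall t,u
\quad\Longleftrightarrow\quad
\sum_jB_j\,r^{-H}\Delta(\Theta)r^{-H^*}C_j=0\ \ \forall r,\Theta .
\end{equation}

\section{Main results}

\subsection{On the set of exponents}

We begin with the part of the finite-dimensional theory that needs no compactness.

\begin{proposition}\label{p:coset}
The tangent space of the symmetry group is
\begin{equation}\label{e:TG}
T(G)=\{K\in\cB(V):K\Gamma(t,u)+\Gamma(t,u)K^*=0,\ t,u\in\cT\}=\{K\in\cB(V):e^{sK}\in G,\ s\in\R\},
\end{equation}
and $\cE(X)=H+T(G)$.
\end{proposition}
\begin{proof}
If $A_n=I+d_nK+o(d_n)\in G$, then $A_n\Gamma A_n^*=\Gamma$ yields $K\Gamma+\Gamma K^*=0$. The latter equation makes $e^{sK}\Gamma e^{sK^*}$ constant in $s$, so that $e^{sK}\in G$. This, in turn, gives $K=\lim n(e^{K/n}-I)\in T(G)$. Thus, \eqref{e:TG} holds.

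If $H'$ is another exponent, then differentiating \eqref{e:cov} at $s=0$ for both $H$ and $H'$ shows that $H'-H\in T(G)$. Conversely, let $H'=H+K$ with $K\in T(G)$, and set $\Phi(s)=\Gamma(e^s\cdot t,e^s\cdot u)$. By \eqref{e:cov} and \eqref{e:TG},
$$
\dot\Phi=H\Phi+\Phi H^*=H'\Phi+\Phi H'^*.
$$
This linear equation in $\cB(V)$ has the unique solution $\Phi(s)=e^{sH'}\Phi(0)e^{sH'^*}$. So, $H'\in\cE(X)$.
\end{proof}

The classical averaging argument carries over when the symmetries are uniformly bounded.

\begin{proposition}\label{p:bounded}
If $\sup_{A\in G}\|A\|<\infty$, then $X$ has a commuting exponent, and all exponents have the same real spectrum.
\end{proposition}
\begin{proof}
By Lemma \ref{l:compact}, $G$ is a compact group in the strong operator topology. Let $H_0=\int_GAHA^{-1}dA$, a strong integral with respect to the Haar probability measure. Then, $H_0$ commutes with $G$. Each $AHA^{-1}$ is an exponent, and by \eqref{e:TG} the set $\cE(X)$ is convex and weakly closed. Therefore, $H_0\in\cE(X)$.

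Any exponent has the form $H_0+K$, where $\{e^{sK}\}\subseteq G$. Thus, $K$ commutes with $H_0$, and $\sigma(K)\subseteq i\R$ because $\{e^{sK}\}$ is bounded. For commuting operators, the spectrum of a sum is contained in the sum of the spectra. Applying this to $H_0+K$ and to $(H_0+K)-K$ gives $\Re\,\sigma(H_0+K)=\Re\,\sigma(H_0)$.
\end{proof}

In general, $G$ is far from compact. In finite dimension, symmetry groups are intersections of centralizers (Didier and Pipiras (2012)), and they can be prescribed through the spherical measure $\Delta$ (Didier et al.\ (2018)). The same two ideas give the following.

\begin{proposition}\label{p:size}
Let $L$ be a Hilbert space, and let $\cR\subseteq\cB(L)$ be a weakly closed, self-adjoint algebra containing $I$. Let $m\ge2$ and $0<h<1$. Then, there are a Hilbert space $V\supseteq L$ and a full $V$-valued OFBF on $\R^m$ with exponent $hI$, such that restriction to $L$ identifies $G$ with a strongly dense subgroup of the orthogonal group of $\cR$.
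\end{proposition}
\begin{proof}
Let $\mathcal G=\{g_1,g_2,\dots\}$ be a countable, strongly dense subgroup of the orthogonal group of $\cR$. Let $\ell$ be the word length on $\mathcal G$ in which the letters $g_j^{\pm1}$ have length $j$. Since $2\sum_{j\ge1}e^{-2j}<1$, we have $\sum_ge^{-2\ell(g)}<\infty$. Fix an injective, nonnegative, trace class operator $Q$ on $L$, and let $V$ be the completion of $L$ in the norm
$$
\|x\|_V^2=\sum_{g\in\mathcal G}e^{-2\ell(g)}\langle Qgx,gx\rangle .
$$
The inclusion $\iota:L\to V$ is Hilbert--Schmidt and injective, with dense range. Each $g\in\mathcal G$ extends to $V$ with norm at most $e^{\ell(g)}$.

Let $b_0=0$, and let $b_1,b_2,\dots$ be weakly dense in the unit ball of the commutant of $\cR$. Define the Hermitian operators
$$
\Delta_j=3I+\tfrac12(b_j+b_j^*)+\tfrac i2(b_j-b_j^*),\qquad I\le\Delta_j\le5I.
$$
Choose $\theta_0,\theta_1,\dots\in S^{m-1}$ spanning $\R^m$, such that all the points $\pm\theta_j$ are distinct. Define $X$ by \eqref{e:polar} with $H=hI$ and
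$$
\Delta=\sum_{j\ge0}2^{-j}\,\iota\big(\Delta_j\,\delta_{\theta_j}+\overline{\Delta_j}\,\delta_{-\theta_j}\big)\iota^*.
$$
This field is full, since $\Delta_j\ge I$ and $\iota^*$ is injective.

By \eqref{e:unique}, an invertible $A$ belongs to $G$ if and only if $A\iota\Delta_j\iota^*A^*=\iota\Delta_j\iota^*$ for all $j$. For $j=0$, this says that $\|\iota^*A^*v\|=\|\iota^*v\|$, that is, $A\iota=\iota o$ for an orthogonal operator $o$ on $L$. For $j\ge1$, it then says that $o$ commutes with the symmetric and skew parts of $b_j$. By the double commutant theorem, $A\in G$ thus implies $o\in\cR$. Conversely, the extension of each $g\in\mathcal G$ satisfies all these equations.
\end{proof}

\subsection{On the failure of the finite-dimensional theory}

The next theorem shows that Proposition \ref{p:bounded} does not extend to unbounded symmetry groups. In part $(i)$, the given exponent is as regular as one could wish, and the symmetries that cause the obstruction are sign changes.

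\begin{theorem}\label{t:false}
Let $0<h<1$.
\begin{itemize}
\item[$(i)$] There is a full Hilbert space-valued OFBM with an exponent $H$ such that $H-hI$ is skew-adjoint, and with no commuting exponent.
\item[$(ii)$] There is a full Hilbert space-valued OFBM with exponent $hI$ such that every real number is an eigenvalue of some other exponent, with a Jordan chain of length at least two.
\end{itemize}
\end{theorem}
\begin{proof}
To show $(i)$, let
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H_1=hI+J.
$$
Let $Y$ be the $\R^2$-valued OFBM given by \eqref{e:polar} with exponent $H_1$ and $\Delta(\{\pm1\})=\mathrm{diag}(2,1)$. Denote its covariance by $\gamma(t,u)$. The matrices $r^{-H_1}\mathrm{diag}(2,1)r^{-H_1^*}$, $r>0$, are positive multiples of all the rotations of $\mathrm{diag}(2,1)$. Hence, they span the symmetric $2\times2$ matrices.

For $k\in\N$, equip the real $2\times2$ matrices with the Hilbert norm $\|M\|_k^2=\tr(MM^*)+k^2(\tr M)^2$, and let
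$$
V=\Big\{(M_k)_{k\in\N}:\ \sum_k4^{-k}\|M_k\|_k^2<\infty\Big\}.
$$
Let $X(t)=(X_k(t))_{k\in\N}$, where all the columns of all the matrices $X_k$ are independent copies of $Y$. Then, $\E\|X(t)\|^2<\infty$, and $X$ is full with stationary increments. Define $H$ on each block by
$$
HM=hM+JM-MJ,\qquad\text{so that}\qquad e^{sH}M=e^{sH_1}Me^{-sJ}.
$$
Multiplying $X_k$ on the right by an orthogonal matrix does not change its law. Therefore, \eqref{e:oss} holds. Conjugation by $e^{sJ}$ preserves $\|\cdot\|_k$, and $\|JM-MJ\|_k\le2\|M\|_k$. So, $H-hI$ is bounded and skew-adjoint.

Index the columns by $j\in\N\times\{1,2\}$. For $K\in\cB(V)$, let $K_{ij}$ be the $2\times2$ matrix that describes how $K$ maps column $j$ into column $i$. If $K\in T(G)$, then \eqref{e:TG} and the independence of the columns give
$$
K_{ij}\gamma(t,u)+\gamma(t,u)K_{ji}^*=0,\qquad t,u\in\R.
$$
By \eqref{e:unique}, $K_{ij}S+SK_{ji}^*=0$ for every symmetric matrix $S$. Taking $S=I$ gives $K_{ji}^*=-K_{ij}$. It follows that $K_{ij}$ commutes with all symmetric matrices. Hence, $K_{ij}=\kappa_{ij}I$ for scalars $\kappa_{ij}=-\kappa_{ji}$. The entries of $M\mapsto-MJ$ are of this form as well. By Proposition \ref{p:coset}, every exponent $H'$ therefore has entries
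$$
H'_{ij}=\delta_{ij}H_1+\kappa_{ij}I,\qquad\kappa_{ij}=-\kappa_{ji}.
$$

Changing the sign of one column is a symmetry of $X$. If $H'$ commutes with all these sign changes, then all $\kappa_{ij}$ vanish, so $H'M=H_1M$ on each block. However, $\|J\|_k=\sqrt2$, whereas $\|H_1J\|_k=\|hJ-I\|_k\ge2k$. This contradicts the boundedness of $H'$, and proves $(i)$.

To show $(ii)$, let $V=\{x\in\R^\Z:\sum_n4^{-|n|}x_n^2<\infty\}$, and let $X(t)=(B_n(t))_{n\in\Z}$ consist of independent standard fractional Brownian motions with index $h$. Then, $hI\in\cE(X)$. The operator $(Kx)_n=x_{n+1}-x_{n-1}$ is bounded on $V$, and its matrix is skew-symmetric. Thus, it satisfies the equation in \eqref{e:TG} when tested against finitely supported functionals, and these are dense. So, $hI+\tau K\in\cE(X)$ for all $\tau\in\R$.

For $1/2<z<2$, the sequences $x=(z^n)$ and $x'=(nz^{n-1})$ lie in $V$, and
$$
Kx=(z-z^{-1})x,\qquad Kx'=(z-z^{-1})x'+(1+z^{-2})x.
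$$
Every real number has the form $h+\tau(z-z^{-1})$ with $\tau\neq0$ and $1/2<z<2$.
\end{proof}

\begin{remark}
In $(i)$, left multiplication by $H_1$ does become a bounded exponent on the smaller Hilbert space $\{(M_k)\in V:(JM_k)\in V\}$, which still carries $X$. This suggests changing the state space. In general, though, there is no visible candidate such as $H_1$, and the main task is to produce one.
\end{remark}

\subsection{On the existence of commuting exponents}

The following proposition is the substitute for Haar averaging. The principle that a spectral restriction forces a flow on a von Neumann algebra to be inner is familiar in operator algebra theory (see Arveson (1974)). The point here is that such a restriction holds automatically. The $V$-norm makes $s\mapsto A_s$ entire of a fixed exponential type, whereas the law of $X$ makes $s\mapsto\pi(A_s)$ bounded on the real line.

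\begin{proposition}\label{p:inner}
There is a skew-adjoint $D\in\cB(\cH)$, whose complexification lies in $\cN(X)$, such that
\begin{equation}\label{e:inner}
\alpha_s(a)=e^{sD}ae^{-sD},\qquad a\in\cN(X),\quad s\in\R.
\end{equation}
Moreover, $D$ commutes with every $W_s$, and it is the strong limit of a bounded net in $\pi(\cA(X))$.
\end{proposition}
\begin{proof}
Let $\cN_0$ be the complex linear span of $\pi(G)$. It is a unital $*$-algebra, because $\pi(A)^*=\pi(A^{-1})$ for $A\in G$. By \eqref{e:flow}, for $A\in G$,
$$
\alpha_s(\pi(A))\langle v,X(t)\rangle=\langle v,A_sX(t)\rangle=\sum_{n\ge0}\frac{s^n}{n!}\big\langle v,\ad_H^n(A)X(t)\big\rangle .
$$
The $L^2$ norm of $\langle v,\ad_H^n(A)X(t)\rangle$ is at most $(2\|H\|)^n\|A\|\|v\|\|X(t)\|_2$.

Now let $a\in\cN_0$, let $\xi$ be a finite complex linear combination of coordinates, and let $\eta\in\cH_\C$. By the above, $f(s)=\langle\alpha_s(a)\xi,\eta\rangle$ extends to an entire function of exponential type at most $2\|H\|$. Since $W_s$ is orthogonal, $|f|\le\|a\|\|\xi\|\|\eta\|$ on $\R$. Bernstein's inequality yields $|f(s)-f(0)|\le2\|H\||s|\,\|a\|\|\xi\|\|\eta\|$. Such $\xi$ are dense, so that
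\begin{equation}\label{e:bern}
\|\alpha_s(a)-a\|\le2\|H\|\,|s|\,\|a\|,\qquad a\in\cN_0 .
\end{equation}
For fixed $s$, the map $a\mapsto\alpha_s(a)-a$ is strongly continuous. By the density theorem, \eqref{e:bern} extends to all $a\in\cN(X)$.

Thus, $\{\alpha_s\}$ is a norm continuous group on $\cN(X)$, and $\alpha_s=\exp(s\delta)$ for a bounded derivation $\delta$. By the derivation theorem, $\delta=\ad_{D_1}$ for some $D_1\in\cN(X)$. The algebra $\cN(X)$ is invariant under adjoints and under complex conjugation, and $\delta$ commutes with both operations. Hence, $-D_1^*$, $\overline{D_1}$ and $-\overline{D_1}^{\,*}$ also implement $\delta$. The average $D$ of these four operators is real and skew-adjoint, and satisfies \eqref{e:inner}.

Taking $a=D$ in \eqref{e:inner} gives $W_s^{-1}DW_s=D$. Finally, by the density theorem, $D$ is the strong limit of a bounded net $a_j\in\cN_0$. Then, $(a_j+\overline{a_j})/2\in\pi(\cA(X))$ also converges to $D$.
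\end{proof}

The operator $D$ acts on $\cH$, and need not correspond to any bounded operator on $V$. The next definition describes the change of state space that makes it do so.

\begin{definition}\label{d:ref}
A \emph{refinement} of $X$ is a full field $X'$, defined on the same probability space and with values in a Hilbert space $V'$, such that
\begin{itemize}
\item[(R1)] $X(t)=PX'(t)$, $t\in\cT$, for a bounded operator $P:V'\to V$;
\item[(R2)] for every finite set $\cT_0\subseteq\cT$ and every $\varepsilon>0$, there is a bounded operator $B:V\to V'$ such that $\|X'(t)-BX(t)\|_2<\varepsilon$ for $t\in\cT_0$;
\item[(R3)] for some constant $C$, $\|\sum_i\lambda_iX'(t_i)\|_2\le C\|\sum_i\lambda_iX(t_i)\|_2$ for all finite real linear combinations.
\end{itemize}
An operator $A\in\cB(V)$ \emph{lifts} to $A'\in\cB(V')$ if $PA'=AP$.
\end{definition}

By (R1) and (R2), each of $X$ and $X'$ is recovered from the other by linear operations on the state space. In particular, $X'$ is Gaussian and its coordinates generate the same space $\cH$. Stationarity of the increments, of any order, passes to $X'$ by (R2), and mean square continuity does so by (R3). A refinement of a refinement is again a refinement.

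The main result of the paper reads as follows.

\begin{theorem}\label{t:main}
Every full, mean zero, Gaussian o.s.s.\ field $X$ has a refinement $X'$ such that
\begin{itemize}
\item[$(i)$] every symmetry of $X$ lifts to a symmetry of $X'$, and every exponent of $X$ lifts to an exponent of $X'$;
\item[$(ii)$] $X'$ has a bounded exponent $H_0$ that commutes with every element of $G(X')$.
\end{itemize}
Consequently, $\cE(X')=H_0+T(G(X'))$, and $H_0$ commutes with every exponent of $X'$.
\end{theorem}

The proof has two parts. We first construct an exponent that commutes with the symmetries already present. New symmetries may appear in the process, so we then show that the construction can be run to a point where they add nothing to the algebra $\cN$.

Fix $H$ and the group $\{W_s\}$ in \eqref{e:W}. Let $\cC$ be the class of refinements $Y$ of $X$ that have an exponent $H_Y$ satisfying
\begin{equation}\label{e:class}
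\|H_Y\|\le\|H\|,\qquad e^{sH_Y}Y(t)=W_sY(e^s\cdot t).
\end{equation}
Let $\pi_Y$ be the map \eqref{e:pi} for $Y$. For $Y,Z\in\cC$, write $Y\preceq Z$ if $Z$ is a refinement of $Y$ and, for every $A\in\cA(Y)$, there is $A'\in\cB(V_Z)$ such that
\begin{equation}\label{e:order}
A'Z(t)=\pi_Y(A)Z(t),\quad t\in\cT,\qquad\|A'\|\le\|A\|.
\end{equation}
By \eqref{e:span}, $A'$ is unique, it is a lift of $A$, and $A\mapsto A'$ is a unital algebra homomorphism. By Lemma \ref{l:transfer}, this homomorphism maps $G(Y)$ into $G(Z)$. Hence, the relation $\preceq$ is reflexive and transitive, and
\begin{equation}\label{e:mono}
Y\preceq Z\ \Rightarrow\ \cN(Y)\subseteq\cN(Z).
\end{equation}

\begin{lemma}\label{l:step}
Let $Y\in\cC$, let $D$ be given by Proposition \ref{p:inner} for $Y$ and $H_Y$, and let $\rho>\|H\|+\|D\|$. Define
\begin{equation}\label{e:Z}
Z(t)=\big(\rho^{-n}(H_Y+D)^nY(t)\big)_{n\ge0}\in\cH\otimes\ell^2(V_Y),
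\end{equation}
and regard $Z$ as a field with values in $V_Z\subseteq\ell^2(V_Y)$. Then, $Z\in\cC$, $Y\preceq Z$, and $Z$ has a bounded exponent $H_0$ such that
\begin{equation}\label{e:H0}
e^{sH_0}Z(t)=e^{sD}W_sZ(e^s\cdot t),\qquad s\in\R,\quad t\in\cT.
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{e:Z}, $H_Y$ acts on values and $D$ acts on coordinates. They commute, and their sum has norm less than $\rho$ on $\cH\otimes V_Y$. So, $Z$ is well defined and satisfies (R3) relative to $Y$. Projection onto the entry $n=0$ gives (R1).

For (R2), choose $A_j\in\cA(Y)$ such that $a_j=\pi_Y(A_j)$ is a bounded net converging strongly to $D$. Then, $a_j^k\to D^k$ strongly and $A_j^kY(t)=a_j^kY(t)$ for each $k$. Therefore,
$$
\sum_{k=0}^n\binom nkH_Y^{n-k}A_j^k\,Y(t)\ \longrightarrow\ (H_Y+D)^nY(t).
$$
This approximates any finite number of entries of $Z(t)$, for finitely many $t$, by one bounded linear image of $Y(t)$. The remaining entries are small in norm. Composing with the orthogonal projection onto $V_Z$ gives (R2).

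For $B\in\cB(V_Y)$, let $\widehat B$ denote its entrywise action on $\ell^2(V_Y)$, which has norm $\|B\|$. Since $W_s$ commutes with $D$, \eqref{e:class} implies that
\begin{equation}\label{e:Hhat}
e^{s\widehat H_Y}Z(t)=W_sZ(e^s\cdot t).
\end{equation}
By \eqref{e:span}, $V_Z$ is invariant under all $e^{s\widehat H_Y}$, and hence under $\widehat H_Y$. Thus, $Z\in\cC$, with $H_Z$ the restriction of $\widehat H_Y$.

Next, let $A\in\cA(Y)$ and $a=\pi_Y(A)$. By \eqref{e:flow} and \eqref{e:inner}, both for $Y$,
$$
A\,e^{s(H_Y+D)}Y(t)=e^{sD}e^{sH_Y}A_{-s}Y(t)=e^{sD}\alpha_{-s}(a)\,e^{sH_Y}Y(t)=a\,e^{s(H_Y+D)}Y(t).
$$
Comparing the coefficients of $s^n$ gives $\widehat AZ(t)=aZ(t)$. By \eqref{e:span}, $\widehat A$ restricts to $V_Z$, and the restriction satisfies \eqref{e:order}. Hence, $Y\preceq Z$.

Finally, consider the bounded operator $\Sigma(x_0,x_1,\dots)=\rho\,(x_1,x_2,\dots)$ on $\ell^2(V_Y)$. By \eqref{e:Z},
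$$
\Sigma^jZ(t)=(\widehat H_Y+D)^jZ(t),\qquad j\ge0.
$$
The right-hand side lies in $\cH\otimes V_Z$, so $\Sigma$ restricts to an operator $H_0\in\cB(V_Z)$. Summing the exponential series and using \eqref{e:Hhat} gives \eqref{e:H0}. Since $e^{sD}W_s$ is orthogonal, $H_0$ is an exponent by Lemma \ref{l:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use an exhaustion argument in the style of Brezis and Browder (1976). Let $\omega_1,\omega_2,\dots$ be dense in the unit ball of the trace class of $\cH_\C$. For $Y\in\cC$, put
$$
\varphi(Y)=\sum_{j\ge1}2^{-j}\sup\{|\tr(\omega_ja)|:a\in\cN(Y),\ \|a\|\le1\}\in[0,1].
$$
By \eqref{e:mono}, $\varphi$ is nondecreasing for $\preceq$. Moreover,
\begin{equation}\label{e:strict}
Y\preceq Z,\quad\varphi(Z)\le\varphi(Y)\quad\Rightarrow\quad\cN(Y)=\cN(Z).
\end{equation}
Indeed, in this case the two suprema agree for each $\omega_j$, and hence for every trace class operator. So, any trace class operator that annihilates $\cN(Y)$ also annihilates $\cN(Z)$. Since $\cN(Y)$ is weak$^*$ closed, \eqref{e:strict} follows.

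Set $X_0=X$, and choose recursively $X_{i+1}\in\cC$ such that $X_i\preceq X_{i+1}$ and
\begin{equation}\label{e:greedy}
\varphi(X_{i+1})\ge\sup\{\varphi(Z):Z\in\cC,\ X_i\preceq Z\}-2^{-i}.
\end{equation}
By Lemma \ref{l:limit}, there are fields $U_i\in\cC$ and bounded invertible operators $R_i$ such that
$$
X_i\preceq U_i,\qquad U_i=R_iU_0,\qquad i\ge0.
$$
Conjugation by $R_i$ maps $G(U_0)$ onto $G(U_i)$ without changing the associated operators on $\cH$. Hence, $\cN(U_i)=\cN(U_0)$. Also, $R_iH_{U_0}=H_{U_i}R_i$, by \eqref{e:class} and \eqref{e:span}.

Choose $D$ for $U_0$ as in Proposition \ref{p:inner}. It then serves for every $U_i$. Let $Z_i$ be obtained from $U_i$ by Lemma \ref{l:step}, with this $D$ and a common $\rho$. By \eqref{e:Z}, $Z_i$ is the image of $Z_0$ under the entrywise action of $R_i$, which is invertible. So, $\cN(Z_i)=\cN(Z_0)$. Since $X_i\preceq U_i\preceq Z_i$, \eqref{e:greedy} yields
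$$
\varphi(Z_0)=\varphi(Z_i)\le\varphi(X_{i+1})+2^{-i}\le\varphi(U_{i+1})+2^{-i}=\varphi(U_0)+2^{-i}.
$$
Letting $i\to\infty$ and using \eqref{e:strict}, we obtain
\begin{equation}\label{e:same}
\cN(Z_0)=\cN(U_0).
\end{equation}

We claim that $X'=Z_0$ has the required properties. Let $H_0$ be the exponent in \eqref{e:H0}, let $B\in G(X')$, and put $b=\pi_{X'}(B)$. By \eqref{e:same}, formula \eqref{e:inner} applies to $b$. Relation \eqref{e:flow}, for the exponent $H_0$ and the group $e^{sD}W_s$, gives
$$
e^{sH_0}Be^{-sH_0}X'(t)=W_s^{-1}e^{-sD}\,b\,e^{sD}W_sX'(t)=\alpha_s(\alpha_{-s}(b))X'(t)=BX'(t).
$$
Since $X'$ is full, $B$ commutes with $H_0$. This proves $(ii)$.

For $(i)$, note that $X\preceq X'$. So, the symmetries lift through the contractive homomorphism $A\mapsto A'$ in \eqref{e:order}. Also, $H$ lifts to $H_{X'}$, by \eqref{e:class} and \eqref{e:span}. Any other exponent of $X$ has the form $H+K$, where $K=\lim(A_n-I)/d_n$ and $A_n\in G(X)$. By contractivity, $(A'_n-I)/d_n$ converges to some $K'\in T(G(X'))$, which is a lift of $K$. By Proposition \ref{p:coset}, $H_{X'}+K'$ is an exponent of $X'$.

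The last assertion of the theorem follows from $(ii)$ and Proposition \ref{p:coset}.
\end{proof}

\begin{remark}
We do not claim that the map $P$ in (R1) is injective on all of $V'$. Condition (R2) is what guarantees that $X'$ contains no more information than $X$. Gaussianity enters through Lemma \ref{l:transfer}, which turns the orthogonal operators $e^{sD}$ into transformations that preserve the law.
\end{remark}

Exponents are bounded in \eqref{e:oss}, as they are in Shen et al.\ (2022). The next example shows that Theorem \ref{t:main} becomes false if $c^H$ is only required to be a strongly continuous group.

\begin{example}\label{ex:unbounded}
Let $V=\{x\in\C^\Z:\sum_n|x_n|^2/(1+n^2)<\infty\}$, regarded as a real space. Let $b_n$, $n\in\Z$, be independent, circularly symmetric, complex Gaussian white noises on $(0,\infty)$. For $0<h<1$, put
$$
X_n(t)=\int_0^\infty(e^{itx}-1)\,x^{-h-1/2}\big(b_n(dx)+x^ib_{n+1}(dx)\big),\qquad t\in\R.
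$$
This process has stationary increments. Changing variables and replacing $b_n$ with $c^{in}b_n$ shows that
$$
\{X(ct)\}\eqL\{(c^{h+in}X_n(t))_{n\in\Z}\}.
$$
So, $X$ scales by a strongly continuous group. The shift $(Sx)_n=x_{n+1}$ and multiplication by $i$ are symmetries.

For $t>0$, let $\Xi(t)=t^{-h}X(t)$. The matrix $(\E\,\Xi_n(t)\Xi_l(t))$ vanishes, and the matrix $(\E\,\Xi_n(t)\overline{\Xi_l(t)})$ is that of $p_t(S)$, where
$$
p_t(w)=2g(2h)+g(2h-i)\,t^{-i}w+g(2h+i)\,t^{i}w^{-1},\qquad g(z)=\int_0^\infty|e^{ix}-1|^2x^{-1-z}dx .
$$
Here $g(z)=\pi/(\mathrm{Gamma}(1+z)\sin(\pi z/2))\neq0$ for $0<\Re z<2$. Since $|g(2h\pm i)|<g(2h)$, the process is full. The identity $p_1p_t=p_tp_1$ gives, in the real tensor product,
\begin{equation}\label{e:rel}
\E\big[p_1(S)\Xi(t)\otimes\Xi(t)\big]=\E\big[p_t(S)\Xi(1)\otimes\Xi(1)\big],\qquad t>0.
\end{equation}

Let $X'$ be any refinement to which $S$ and multiplication by $i$ lift as symmetries. The lifts induce the same operators on $\cH$ as the originals. In \eqref{e:rel}, we may replace $p_1(S)$ and $p_t(S)$ with the corresponding operators on $\cH$. By (R2), it follows that \eqref{e:rel} also holds for $X'$ and the lifts.

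Now suppose that a bounded operator $B$ commutes with both lifts, and that $\{BX'(t)\}\eqL\{X'(ct)\}$. Applying first $B\otimes B$ and then $P\otimes P$ to the lifted identity yields $p_1p_{ct}=p_tp_c$ for all $t>0$. Comparing the coefficients of $w$ gives $(1-c^{-i})(1-t^{-i})=0$ for all $t>0$. Hence, no such $B$ exists unless $\log c\in2\pi\Z$.
\end{example}

\subsection{Applications}

We close with two statements that involve no change of state space.

\subsubsection{On central symmetries}

By Theorem \ref{t:false}, it may be impossible to choose an exponent that commutes with all of $G$. For the center of $G$, no choice is needed.

\begin{corollary}
If $A\in G$ commutes with every element of $G$, then it commutes with every exponent. In particular, if $G$ is abelian, then every exponent is a commuting exponent, and any two exponents commute.
\end{corollary}
\begin{proof}
Let $H$ be any exponent. The operator $\pi(A)$ is central in $\cN(X)$, so $\alpha_s(\pi(A))=\pi(A)$ by \eqref{e:inner}. By \eqref{e:flow} and fullness, $A_s=A$, that is, $HA=AH$. If $G$ is abelian, then $H$ therefore commutes with $T(G)$, and the last claim follows from Proposition \ref{p:coset}.
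\end{proof}

\subsubsection{On the identifiability of the exponent of an OFBF}

For a field in polar form, the non-uniqueness of the exponent is governed by a system of linear equations in the spherical measure.

\begin{corollary}
Let $X$ be a full OFBF with covariance \eqref{e:polar}. For $K\in\cB(V)$, the operator $H+K$ is an exponent of $X$ if and only if
\begin{equation}\label{e:lyap}
\ad_H^n(K)\,\Delta(\Theta)+\Delta(\Theta)\,\ad_H^n(K)^*=0
\end{equation}
for all $n\ge0$ and all Borel sets $\Theta\subseteq S^{m-1}$. In particular, $H$ is determined by the law of $X$ if and only if $K=0$ is the only solution of \eqref{e:lyap}.
\end{corollary}
\begin{proof}
By Proposition \ref{p:coset} and \eqref{e:unique}, $H+K\in\cE(X)$ if and only if
$$
Kr^{-H}\Delta(\Theta)r^{-H^*}+r^{-H}\Delta(\Theta)r^{-H^*}K^*=0
$$
for all $r$ and $\Theta$. Multiply by $r^H$ on the left and by $r^{H^*}$ on the right, and expand $r^HKr^{-H}$ in powers of $\log r$.
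\end{proof}

\appendix

\section{Auxiliary results}

The first lemma enters the proof of Proposition \ref{p:bounded}.

\begin{lemma}\label{l:compact}
If $G$ is bounded in norm, then it is a compact metrizable group in the strong operator topology.
\end{lemma}
\begin{proof}
On bounded sets, the strong topology is metrizable and multiplication is jointly continuous. Inversion is continuous on $G$, because $A_n^{-1}-A^{-1}=A_n^{-1}(A-A_n)A^{-1}$.

Let $x=\E[\xi X(t)]$ with $\xi\in\cH$. For $A\in G$, we have $Ax=\E[(\pi(A)^*\xi)X(t)]$. The map $\eta\mapsto\E[\eta X(t)]$ is Hilbert--Schmidt, so the orbit $Gx$ is relatively compact. Such vectors $x$ span a dense subspace of $V$. Therefore, every sequence in $G$ has a subsequence along which $A_n\to A$ and $A_n^{-1}\to B$ strongly. Then, $B=A^{-1}$ and $A_nX(t)\to AX(t)$ a.s., whence $A\in G$.
\end{proof}

The second lemma supplies the upper bounds needed in the proof of Theorem \ref{t:main}.

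\begin{lemma}\label{l:limit}
Let $X=X_0\preceq X_1\preceq\cdots$ be a sequence in $\cC$. Then, there are fields $U_i\in\cC$ and bounded invertible operators $R_i:V_{U_0}\to V_{U_i}$ such that $X_i\preceq U_i$ and $U_i=R_iU_0$ for all $i\ge0$.
\end{lemma}
\begin{proof}
Let $C_j\ge1$ be a constant in (R3) for $X_j$ as a refinement of $X$, and put $\varepsilon_j=2^{-j}/C_j$. Define
$$
U_i(t)=(\varepsilon_jX_j(t))_{j\ge i}\in\cH\otimes\bigoplus_{j\ge i}V_{X_j},
$$
regarded as a field with values in $V_{U_i}$.

We check that $U_i$ refines $X_i$. Its first entry gives (R1). For every finite linear combination, $\|\sum\lambda_lU_i(t_l)\|_2\le2\|\sum\lambda_lX(t_l)\|_2$. This gives (R3), because $X$ is a bounded linear image of $X_i$. For (R2), discard all but finitely many entries, approximate each remaining $X_j$ by a linear image of $X_i$, and project onto $V_{U_i}$.

The operator $\bigoplus_{j\ge i}H_{X_j}$ has norm at most $\|H\|$ and satisfies the scaling relation in \eqref{e:class} for $U_i$. For $A\in\cA(X_i)$, the direct sum of its lifts to $X_j$, $j\ge i$, has norm at most $\|A\|$ and maps $U_i(t)$ to $\pi_{X_i}(A)U_i(t)$. By \eqref{e:span}, all these operators restrict to $V_{U_i}$. Hence, $U_i\in\cC$ and $X_i\preceq U_i$.

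Let $R_i$ delete the first $i$ entries, so that $U_i=R_iU_0$. For $j<i$, the field $X_j$ is a bounded linear image of $X_i$. So, there is also a bounded operator $L_i$ such that $U_0=L_iU_i$. The operators $R_i$ and $L_i$ map $V_{U_0}$ and $V_{U_i}$ into each other, and by \eqref{e:span} they are mutually inverse there.
\end{proof}

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Arveson, W. (1974), `On groups of automorphisms of operator algebras', \emph{Journal of Functional Analysis} \textbf{15}, 217--243.

Boas, R. P. (1954), \emph{Entire Functions}, Academic Press, New York.

Brezis, H. \& Browder, F. E. (1976), `A general principle on ordered sets in nonlinear functional analysis', \emph{Advances in Mathematics} \textbf{21}, 355--364.

Characiejus, V. \& Ra\v{c}kauskas, A. (2014), `Operator self-similar processes and functional central limit theorems', \emph{Stochastic Processes and their Applications} \textbf{124}, 2605--2627.

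Didier, G., Meerschaert, M. M. \& Pipiras, V. (2017), `Exponents of operator self-similar random fields', \emph{Journal of Mathematical Analysis and Applications} \textbf{448}, 1450--1466.

Didier, G., Meerschaert, M. M. \& Pipiras, V. (2018), `Domain and range symmetries of operator fractional Brownian fields', \emph{Stochastic Processes and their Applications} \textbf{128}, 39--78.

Didier, G. \& Pipiras, V. (2011), `Integral representations and properties of operator fractional Brownian motions', \emph{Bernoulli} \textbf{17}, 1--33.

Didier, G. \& Pipiras, V. (2012), `Exponents, symmetry groups and classification of operator fractional Brownian motions', \emph{Journal of Theoretical Probability} \textbf{25}, 353--395.

Hudson, W. N., Jurek, Z. J. \& Veeh, J. A. (1986), `The symmetry group and exponents of operator stable probability measures', \emph{Annals of Probability} \textbf{14}, 1014--1023.

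Hudson, W. N. \& Mason, J. D. (1982), `Operator-self-similar processes in a finite-dimensional space', \emph{Transactions of the American Mathematical Society} \textbf{273}, 281--297.

Kadison, R. V. (1966), `Derivations of operator algebras', \emph{Annals of Mathematics} \textbf{83}, 280--293.

Kaplansky, I. (1951), `A theorem on rings of operators', \emph{Pacific Journal of Mathematics} \textbf{1}, 227--232.

Laha, R. G. \& Rohatgi, V. K. (1981), `Operator self similar stochastic processes in $\R^d$', \emph{Stochastic Processes and their Applications} \textbf{12}, 73--84.

Li, Y. \& Xiao, Y. (2011), `Multivariate operator-self-similar random fields', \emph{Stochastic Processes and their Applications} \textbf{121}, 1178--1200.

Maejima, M. (1998), `Norming operators for operator-self-similar processes', in \emph{Stochastic Processes and Related Topics}, Birkh\"auser, Boston, 287--295.

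Matache, M. T. \& Matache, V. (2006), `Operator self-similar processes on Banach spaces', \emph{Journal of Applied Mathematics and Stochastic Analysis}, Article ID 82838.

Ra\v{c}kauskas, A. \& Suquet, C. (2011), `Operator fractional Brownian motion as limit of polygonal lines processes in Hilbert space', \emph{Stochastics and Dynamics} \textbf{11}, 49--70.

Sakai, S. (1966), `Derivations of $W^*$-algebras', \emph{Annals of Mathematics} \textbf{83}, 273--279.

Shen, J., Stoev, S. \& Hsing, T. (2022), `Tangent fields, intrinsic stationarity, and self-similarity', \emph{Electronic Journal of Probability} \textbf{27}; arXiv:2010.14715.

\endgroup

\end{document}
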